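\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}^{3}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\arccosh}{arccosh}
\DeclareMathOperator{\arcsinh}{arcsinh}

\begin{document}

\title[Sharp rigidity of spherical circle packings]{A sharp rigidity theorem for spherical inversive distance circle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Bowers--Stephenson conjecture on the round sphere for inversive distances in $[1,3)$: such a packing is determined by its inversive distances up to M\"obius transformations. No convexity is assumed, and the constant $3$ is optimal.
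\end{abstract}

\maketitle

\section{Introduction}

This paper determines how far apart the adjacent circles of a packing of the sphere can be before the uniqueness part of Koebe's theorem breaks down.

\subsection{Spherical polyhedral surfaces}

Throughout, $T$ is a simplicial triangulation of $S^{2}$, with vertex set $V$ and edge set $E$. Realizing each face by a non-degenerate convex spherical triangle, with matching side lengths, gives a \emph{spherical polyhedral surface}. Its \emph{discrete curvature} at a vertex is $2\pi$ minus the total angle there. We consider surfaces of zero discrete curvature, that is, geodesic triangulations of the round sphere $\mathbb{S}^{2}$.

\subsection{Inversive distance circle packings}

Two closed disks in $\mathbb{S}^{2}$, with radii $r,r'\in(0,\pi)$ and centers at distance $d$, have \emph{inversive distance}
\begin{equation}
I=\frac{\cos r\cos r'-\cos d}{\sin r\sin r'} .
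\end{equation}
When $r+r'<\pi$, they are externally tangent if $I=1$ and disjoint if $I>1$. An \emph{inversive distance circle packing}, or simply a \emph{packing}, consists of a geodesic triangulation of type $T$ and a disk centered at each vertex, the two radii on each edge having sum less than $\pi$. Non-adjacent disks are allowed to overlap. The edges carry the \emph{inversive distance vector} $I\in\R^{E}$. M\"obius transformations are allowed to reverse the orientation.

Bowers and Stephenson \cite{bs} conjectured that packings are determined by their inversive distances. For $I\in[0,1]^{E}$ this is the subject of the Koebe--Andreev--Thurston theorem \cite{th}. In Euclidean and hyperbolic geometry the conjecture was proved by Guo \cite{guo} locally and by Luo \cite{l11} globally. On the sphere, Ma and Schlenker \cite{ms} found a counterexample, and Bowers and Bowers \cite{bb} found many more.

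The known global uniqueness theorems for separated circles on the sphere compare two \emph{convex} packings: see Schlenker \cite{s98}, Bowers--Bowers--Pratt \cite{bbp}, Bobenko--Lutz \cite{bl} and Bowers--Bowers--Lutz \cite{bbl}. Convexity is a condition on the solutions. We obtain uniqueness from a condition on the data alone, and the condition is sharp.

\vskip 3mm
{\bf Theorem \ref{main}.}
\emph{Two packings of $\mathbb{S}^{2}$ with the same triangulation and the same inversive distance vector $I\in[1,3)^{E}$ are M\"obius equivalent. This is false if $3$ is replaced by any larger number.}
\vskip 3mm

The proof also gives an existence statement with the same threshold. Every $I\in(1,3)^{E}$, on every triangulation, is realized by a canonical configuration of disks, and any packing with these inversive distances is this configuration (Theorem \ref{exist}). In hyperbolic terms we obtain a Cauchy theorem without convexity: triangulated hyperideal polyhedra with edges shorter than $\arccosh 3$ are determined by their edge lengths (Corollary \ref{cauchy}).

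\section{Proof of the theorem}

A packing gives a hyperideal polyhedron, in general non-convex. We show that if $I<3$, the truncation faces nearest to the midpoint of an edge are the two at its ends. This property implies infinitesimal rigidity, and it persists while the edges are shortened, provided that we allow the polyhedron to become immersed. When the edges are short enough the polyhedron is convex, and Cauchy's argument applies.

Several ingredients are borrowed. The overall scheme is Alexandrov's continuity method \cite{al}. The condition on midpoints is a hyperbolic form of the Gabriel condition, and its use was suggested by Shewchuk's theorem on constrained Delaunay triangulations \cite{she}. The cells dual to the cut locus are those of Kojima \cite{ko}. Deducing infinitesimal rigidity from a decomposition into hyperideal cells is an idea of Schlenker \cite{s05}. For a single tetrahedron, the role of $\arccosh 3$ was noticed by Feng, Ge and Hua \cite{fgh}.

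\subsection{The hyperbolic and the de Sitter space}

We give $\R^{4}$ the form $\ip{x}{y}=-x_{0}y_{0}+x_{1}y_{1}+x_{2}y_{2}+x_{3}y_{3}$. The hyperbolic space $\HH$ consists of the future vectors with $\ip{x}{x}=-1$, and the de Sitter space $\mathbb{S}^{3}_{1}$ of the vectors with $\ip{x}{x}=1$. We identify a non-zero vector with its ray. The rays form a $3$-sphere which contains $\HH$ as an open ball, and segments and simplices are taken in this sphere.

The disk with center $\nu$ and radius $r$ is represented by $x=(\cos r,\nu)/\sin r\in\mathbb{S}^{3}_{1}$. It is the ideal boundary of the half-space $\ip{\cdot}{x}\geq0$, and the inversive distance of $x$ and $x'$ is $-\ip{x}{x'}$. The two disks are disjoint exactly when $x+x'$ is future time-like, and then their inversive distance is the $\cosh$ of the distance between their planes. Given vectors $x_{v}\in\mathbb{S}^{3}_{1}$, we put
\[
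s_{v}(y)=-\ip{y}{x_{v}},\qquad y\in\HH .
\]
This is the $\sinh$ of the signed distance from $y$ to the plane $x_{v}^{\perp}$. It satisfies $s_{v}''=s_{v}$ along geodesics.

Let $\mathcal{C}$ be the space of configurations $(x_{v})_{v\in V}$ in $\mathbb{S}^{3}_{1}$ which span $\R^{4}$, modulo the isometries of $\HH$. It is a real-analytic manifold of dimension $3|V|-6=|E|$. The inversive distances on the edges define a map $\mathcal{I}:\mathcal{C}\to\R^{E}$.

\subsection{Hyperideal polyhedra}

A \emph{hyperideal polyhedron} is a polyhedral $3$-ball $P$ in the sphere of rays, whose boundary is a simplicial complex of type $T$ with vertices $x_{v}\in\mathbb{S}^{3}_{1}$, such that:
\begin{enumerate}
\item[(i)] adjacent vertices represent disjoint disks;
\item[(ii)] the tangent cone of $P$ at $x_{v}$, seen in $x_{v}^{\perp}$, is the cone over a compact polygon $F_{v}\subset x_{v}^{\perp}\cap\HH$.
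\end{enumerate}
It need not be convex. The \emph{length} of an edge $e$ is $l_{e}=\arccosh I(e)$. The \emph{corner} $C_{v}$ is the union of the segments from $x_{v}$ to $F_{v}$. Its lateral boundary lies in the faces at $v$.

\begin{lemma}\label{trunc}
\begin{enumerate}
\item The disks of a packing with $I\in(1,\infty)^{E}$ are the vertices of a hyperideal polyhedron.
\item In a hyperideal polyhedron $P$, the corner $C_{v}$ meets no simplex of $\partial P$ that does not contain $v$. It is a connected component of $P\cap\{\ip{\cdot}{x_{v}}\geq0\}$.
\item The corners are pairwise disjoint. Cutting them off leaves a compact polyhedron $M\subset\HH$, bounded by the $F_{v}$ and by right-angled hexagons.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $o=(1,0,0,0)$. Since the centers triangulate $\mathbb{S}^{2}$, the tetrahedra spanned by $o$ and the three vertices of a face form a ball, star-shaped from $o$. Its tangent cone at $x_{v}$ is a union of cones spanned by the projections to $x_{v}^{\perp}$ of $o$ and of neighbors $x_{u}$. All these projections are future time-like.

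(2) A simplex not containing $v$ meets the faces at $v$ only where $\ip{\cdot}{x_{v}}<0$, so it misses the lateral boundary of $C_{v}$. Suppose that such simplices meet $C_{v}$. In an affine chart, take a point of intersection of greatest height above $F_{v}$. The open simplex containing it is horizontal, so it lies in $C_{v}$, and some vertex $x_{w}$ has this greatest height. The part of $C_{v}$ above this height is in $P$. So the tangent cone at $x_{w}$ contains a half-space, contrary to (ii). This proves the first assertion, and the second follows.

(3) If $u$ and $v$ are adjacent, then $\ip{\cdot}{x_{v}}<0$ at $x_{u}$ and on $F_{u}$, hence on $C_{u}$. If they are not, $C_{u}\cap C_{v}$ misses $\partial P$ by (2). It is therefore open and closed in the connected set $\{\ip{\cdot}{x_{u}}\geq0,\ \ip{\cdot}{x_{v}}\geq0\}$. This set contains antipodal points and $C_{u}$ does not, so $C_{u}\cap C_{v}=\emptyset$. Finally $\partial M\subset\HH$, while the complement of $\HH$ is connected and contains $x_{v}\notin M$. Hence $M\subset\HH$.
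\end{proof}

The next proposition is easy when all the disks are pairwise disjoint. Its proof is what allows non-adjacent disks to overlap.

\begin{proposition}\label{visible}
Let $P$ be a hyperideal polyhedron with $I\in(1,3)^{E}$. If $y\in\HH$ lies on an edge not containing the vertex $z$, and $[x_{z},y]\subset P$, then $s_{z}(y)\geq1$.
\end{proposition}

\begin{proof}
Say that a vector $y$ is \emph{far from $z$} if $\ip{y}{x_{z}}<0$ and $\ip{y}{x_{z}}^{2}>-\ip{y}{y}$. For $y\in\HH$ this means $s_{z}(y)>1$. On the ray $\xi-\tau x_{z}$ from $x_{z}$ through $\xi\in F_{z}$, the far points are those with $\tau>1/\sqrt2$. If $zvw$ is a face and $y=\alpha x_{v}+\beta x_{w}\neq0$ with $\alpha,\beta\geq0$, then
\[
-\ip{y}{x_{z}}>\alpha+\beta,\qquad -\ip{y}{y}\leq6\alpha\beta-\alpha^{2}-\beta^{2}\leq(\alpha+\beta)^{2}.
\]
Thus:
\begin{equation}\label{far}
\text{a ray from $x_{z}$ which starts in a face leaves it at a point far from $z$.}
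\end{equation}

If $y$ is on an edge not containing $z$ and $[x_{z},y]\subset P$, then $\ip{y}{x_{z}}<0$ by Lemma \ref{trunc}(2). So $s_{z}(y)$ is positive, and it tends to infinity if such points $y$ leave every compact subset of $\HH$. If the proposition fails, we can therefore choose $z$, an edge $e\not\ni z$ and $q\in e\cap\HH$ with $[x_{z},q]\subset P$, for which $B=s_{z}(q)\in(0,1)$ is smallest.

\smallskip\emph{Step 1: a right angle.}
The open segment $(x_{z},q)$ meets no edge not containing $z$, by minimality. It meets no face at $z$, since by \eqref{far} the point $q$ would then lie in an open simplex containing $z$. If it met the interior of another face, it would be tangent to that face and would cross one of its edges on the way to $x_{z}$. So it lies in the interior of $P$. Hence $[x_{z},q']\subset P$ for $q'\in e$ near $q$, and by minimality $[x_{z},q]$ is orthogonal to $e$.

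Let $u$ be an end of $e$ and $A=s_{u}(q)$. Then
\[
x_{u}=Aq+\sqrt{1+A^{2}}\,n_{u},\qquad x_{z}=Bq+\sqrt{1+B^{2}}\,n_{z},
\]
with $n_{u},n_{z}$ orthonormal at $q$, and $-\ip{x_{u}}{x_{z}}=AB$. If $A\leq0$, the path $[x_{u},q]\cup[q,x_{z}]$ lies in $P\cap\{\ip{\cdot}{x_{u}}\geq0\}$, so $x_{z}\in C_{u}$, which is impossible. So $A>0$ for both ends. We choose for $u$ the nearer end, so that $A\leq\sinh(l_{e}/2)<1$. As $AB<1$, the vertices $u$ and $z$ are not adjacent.

Let $\Delta$ be the triangle with vertices $q,x_{u},x_{z}$. In the Klein coordinates $q+y_{1}n_{u}+y_{2}n_{z}$ we have $x_{u}=(1/a,0)$ and $x_{z}=(0,1/b)$, where $a=A/\sqrt{1+A^{2}}$ and $b=B/\sqrt{1+B^{2}}$. Note that $a^{2}+b^{2}<1$. The part of $\Delta$ where $\ip{\cdot}{x_{u}}\leq0$ and $\ip{\cdot}{x_{z}}\leq0$ is the rectangle $R=[0,a]\times[0,b]\subset\HH$. On $R$,
\begin{equation}\label{product}
s_{u}s_{z}=AB\,\frac{(1-y_{1}/a)(1-y_{2}/b)}{1-y_{1}^{2}-y_{2}^{2}}\leq AB .
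\end{equation}
Indeed, if $\mu=\max(y_{1}/a,y_{2}/b)$, the numerator is at most $1-\mu$, and $y_{1}^{2}+y_{2}^{2}\leq\mu$.

\smallskip\emph{Step 2: two faces which cut $\Delta$.}
For $p\in\{u,z\}$, turn the ray from $x_{p}$ through $q$ across $\Delta$. At first it passes through the interior of $F_{p}$. In its last position, along $[x_{u},x_{z}]$, it misses $\HH$, because $0<AB<1$. Let $\lambda_{p}$ be the first ray after the initial one which passes through $\partial F_{p}$. It runs in a face at $p$ up to a point $k_{p}$ far from $p$. Let $S_{p}$ be the triangle which it cuts off from $\Delta$ on the side of $q$. The part of $S_{p}$ where $\ip{\cdot}{x_{p}}\geq0$ lies in $C_{p}$.

The rays $\lambda_{u}$ and $\lambda_{z}$ cross at an interior point $c$ of $\Delta$. By \eqref{product}, $c$ cannot be far from both $u$ and $z$. So we can write $\{u,z\}=\{p,p'\}$ in such a way that $k_{p}$ comes after $c$ on $\lambda_{p}$.

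Call a closed simplex of $\partial P$ \emph{foreign} if it does not contain $p'$. Foreign simplices miss $C_{p'}$. They also miss the half-open side $[x_{p'},q)$ of $\Delta$: this is Step 1 if $p'=z$, and it is clear if $p'=u$. The face containing $[x_{p},k_{p}]$ is foreign, as $u$ and $z$ are not adjacent. Hence $k_{p}$ comes before $\lambda_{p}$ reaches that side, and is not in $C_{p'}$. Thus $k_{p}\in R\cap S_{p'}$ and $s_{p}(k_{p})>1$.

\smallskip\emph{Step 3: a smaller counterexample.}
Among the points of $R\cap S_{p'}$ on foreign simplices, let $y$ maximize $s_{p}$. Then $s_{p}(y)>1$, and $s_{p'}(y)<AB$ by \eqref{product}.

The point $y$ is interior to the polygon $R\cap S_{p'}$. Indeed, $s_{p}<1$ on $[q,x_{p}]\cap R$ and on $x_{p}^{\perp}$. The sides of the polygon on $[x_{p'},q)$ and on $x_{p'}^{\perp}$ miss the foreign simplices. So do the points of $\lambda_{p'}$ with $s_{p'}<1$, which come before $k_{p'}$. Since $s_{p}''=s_{p}>0$, the maximum cannot be interior to a face of $P$. So $y$ lies on a foreign edge.

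Along the geodesic from $y$ towards $x_{p'}$, the initial derivative of $s_{p}$ is
\[
\frac{AB-s_{u}(y)s_{z}(y)}{\sqrt{1+s_{p'}(y)^{2}}}\geq0 ,
\]
so $s_{p}$ increases strictly. This geodesic stays in $R\cap S_{p'}$ until it enters $C_{p'}$ through the interior of $F_{p'}$. Therefore $(x_{p'},y)$ meets neither a foreign simplex nor a face at $p'$, and $[x_{p'},y]\subset P$. As $s_{p'}(y)<AB<B$, this contradicts the choice of $B$.
\end{proof}

\subsection{Immersed polyhedra}

For $\theta>0$, let $W_{\theta}$ be a wedge of angle $\theta$ around a line of $\HH$, cut by a plane orthogonal to the line. We allow $\theta\geq2\pi$ by taking the wedge in the completed universal cover of the complement of the line.

An \emph{immersed polyhedron} is a compact connected length space $M$, locally isometric to such wedges, with a map $\dev:M\to\HH$ given in each chart by the natural projection and an isometry. Its boundary is required to consist of the following faces:
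\begin{itemize}
\item one right-angled hexagon for each face of $T$, two hexagons meeting exactly along the \emph{edge} which they share in $T$, if there is one;
\item pairwise disjoint connected geodesic surfaces $F_{v}$, $v\in V$, orthogonal to the hexagons and bounded by the sides of the hexagons at $v$.
\end{itemize}
An edge $e$ has a length $l_{e}$, a midpoint $m_{e}$ and a dihedral angle $\theta_{e}\in(0,\infty)$. The outer unit normals $x_{v}$ of the planes containing the $\dev(F_{v})$ are the \emph{vertices} of $M$. On each edge, $I(e)=\cosh l_{e}$.

Every geodesic of $M$ can be extended until it hits $\partial M$, and the same holds in $F_{v}$. So $\dev(M)$ lies in the convex hull of the developed hexagons. It follows that the vertices span $\R^{4}$, and that the diameter of $M$ is bounded when the $l_{e}$ stay in a compact subset of $(0,\infty)$. By Stokes' formula, the area of $F_{v}$ is a sum of $\deg v$ signed areas of triangles, so
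\begin{equation}\label{area}
\sum_{v}\operatorname{area}(F_{v})\leq2\pi|E| .
\end{equation}

Since $\dev$ does not increase lengths, the only shortest path to $F_{u}$ from a point of an edge $uv$ runs along that edge. Consequently:
\begin{equation}\label{nojoin}
\text{a shortest path to $F_{u}$ cannot enter an edge at $u$ from outside.}
\end{equation}
Otherwise it would have a corner, or would arrive at $F_{u}$ obliquely.

We call $M$ \emph{protected} if $d(m_{e},F_{w})>l_{e}/2$ for every edge $e$ and every vertex $w\notin e$.

\begin{lemma}\label{embedded}
The truncation of a hyperideal polyhedron with $I\in(1,3)^{E}$ is protected.
\end{lemma}

\begin{proof}
Suppose that a shortest path from $m_{e}$ to $F_{w}$, $w\notin e$, has length at most $l_{e}/2<\arcsinh 1$. Let $y$ be its last point on an edge not containing $w$. By \eqref{nojoin} the rest of the path meets no edge, so it is a geodesic segment orthogonal to $F_{w}$. Then $[x_{w},y]\subset P$ and $s_{w}(y)<1$, contrary to Proposition \ref{visible}.
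\end{proof}

\begin{lemma}\label{open}
Let $M$ be a protected immersed polyhedron with vertices $x$. Every configuration $x'$ near $x$ is the set of vertices of a protected immersed polyhedron $M'$, which is homeomorphic to $M$ and depends smoothly on $x'$.
\end{lemma}

\begin{proof}
Triangulate $M$ by geodesic simplices so that the faces and edges are subcomplexes; to do this, cut $M$ along the preimages of finitely many planes and subdivide. The planes of the faces and the lines of the edges depend smoothly on $x'$. Move the developed image of each vertex of the triangulation smoothly with $x'$, keeping it on the planes and lines of the faces and edges which contain that vertex.

For $x'$ near $x$ the simplices remain non-degenerate, and we glue them as before. Their images fit together in $\HH$ and their angles have changed only slightly, so the result $M'$ is an immersed polyhedron. The simplicial map $M\to M'$ has bi-Lipschitz constant close to $1$, so $M'$ is protected.
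\end{proof}

\subsection{The cut locus of the double}

Let $M$ be protected, and let $N$ be its double along the hexagons. This is a hyperbolic cone-manifold with geodesic boundary. It is singular along the union $\Sigma$ of the edges, with cone angles $2\theta_{e}$. Let $\delta$ be the distance to $\partial N$. A \emph{spoke} of $q\in N$ is a shortest path from $q$ to $\partial N$, and the \emph{cut locus} is the set of points with at least two spokes.

Protection implies that the spokes of a point of $e$ run along $e$. The midpoint has two of them, and the other points have one. Spokes of nearby points stay close to $e$. So near $e$ the cut locus is the cone-disk orthogonal to $e$ at $m_{e}$.

As in \eqref{nojoin}, the spokes of a point $q\notin\Sigma$ avoid $\Sigma$, and so they are geodesic segments orthogonal to $\partial N$. They are isolated, hence finite in number. Developing along them, we find boundary planes with outer normals
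\[
x^{i}=(\sinh\delta)\, q+(\cosh\delta)\,\xi_{i},
\]
where the $\xi_{i}$ are the directions of the spokes. Near $q$, the function $\delta$ is the minimum of the distances to these planes.

\begin{lemma}\label{disjoint}
The vectors of two distinct spokes of a point represent disjoint disks.
\end{lemma}

\begin{proof}
If the spokes make an angle $\alpha$, the inversive distance is
\[
\sinh^{2}\delta-\cosh^{2}\delta\cos\alpha .
\]
We must show that it exceeds $1$. This is true near $\Sigma$, and points near $\partial N$ have only one spoke. Limits of distinct spokes are distinct, so the set of points where the claim fails is compact. Suppose it is not empty, and take $q$ in it with $\delta(q)$ minimal.

Consider two spokes of $q$ making the smallest angle $\alpha$. Their inversive distance is at most $1$, so $\alpha<\pi$. Every other spoke makes an angle greater than $\alpha/2$ with their bisector. If we move $q$ slightly along this bisector, the same two planes remain the nearest ones and $\delta$ decreases. This is a contradiction.
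\end{proof}

For $q\notin\Sigma$ in the cut locus, let $D(q)$ be the convex hull of the $x^{i}$. These vectors lie on a sphere in the affine hyperplane $\ip{\cdot}{q}=-\sinh\delta$, so all of them are vertices of $D(q)$. For $q'$ near $q$, $D(q')$ is the face of $D(q)$ on which $\ip{\cdot}{q'}$ is largest. Thus the cut locus is a finite $2$-complex, made of \emph{nodes}, \emph{arcs} and \emph{walls}, along which $D$ has dimension $3$, $2$ and $1$. We include each $m_{e}$ in the wall around it.

The function $\delta$ is strictly convex along each arc. So an arc is a segment with a node at each end, and the cells $D(q)$ at its two ends lie on opposite sides of their common face.

A wall lies locally in the bisector of two planes at some distance $l$. On it $\sinh\delta=\sinh(l/2)\cosh\rho$, where $\rho$ is the distance to the midpoint of the common perpendicular. The completed wall is a compact connected surface with locally convex polygonal boundary. The only critical points of $\delta$ on it are strict local minima, and every $m_{e}$ in the wall is one. Hence there is just one critical point, and the wall is a disk containing at most one point $m_{e}$.

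\begin{proposition}\label{inf}
If $M$ is protected, the differential of $\mathcal{I}$ at its configuration of vertices is invertible.
\end{proposition}

\begin{proof}
We use the following known fact \cite{s02}, \cite[Corollary 5]{l05}. For a hyperideal tetrahedron, the matrix $(\partial\theta_{i}/\partial l_{j})$ of derivatives of the dihedral angles with respect to the edge lengths is symmetric and positive definite. So if its vertices move, then $\mathcal{Q}=\sum\dot\theta_{i}\dot l_{i}\geq0$, with equality only if the motion is trivial to first order.

For a flat tetrahedron, with vertices in a linear hyperplane and any three independent, we define $\mathcal{Q}$ using signed angles, and then $\mathcal{Q}=0$. To see this, split the motion into a part $a$ tangent to the hyperplane and a normal part $b$. Then $\dot\theta(a)=0$ and $\dot l(b)=0$. The symmetry of the matrix gives, by continuity,
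\[
\mathcal{Q}=\sum\dot\theta_{i}(b)\,\dot l_{i}(a)=\sum\dot\theta_{i}(a)\,\dot l_{i}(b)=0 .
\]

Now let $x(t)$ be a smooth deformation of the vertices of $M$ with $\dot l_{e}=0$ for all $e$. Lemma \ref{open} gives cone-manifolds $N_{t}$, which we identify topologically with $N$. Keep the cut locus and the spokes of $N$ fixed, and develop along the spokes in $N_{t}$. This moves the vertices of each $D(q)$, in a way which is compatible along arcs and walls.

For each arc, triangulate the corresponding polygon by diagonals. For a node $q$, the boundary of $D(q)$ is then triangulated. Let $\mathcal{Q}(q)$ be the sum of $\dot\theta\,\dot l$ over the edges of this moving triangulated surface; the lengths are defined thanks to Lemma \ref{disjoint}. Cone the surface from one of its vertices. We get hyperideal tetrahedra which tile $D(q)$, and possibly some flat ones. Their signed angles add up to the dihedral angle along each edge of the surface, and to a multiple of $2\pi$ along the other segments. So $\mathcal{Q}(q)$ is the sum of their contributions. Hence $\mathcal{Q}(q)\geq0$, and equality implies that $D(q)$ moves trivially to first order.

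We sum over the nodes and group the terms. A diagonal of a polygon belongs to two cells, whose angles there add up to $2\pi$, so it contributes $0$. The other edges correspond to walls. The cells at the successive corners of a wall follow one another around their common edge, each sharing a triangle with the next. Their angles add up, modulo $2\pi$, to the rotation angle of the holonomy of $N_{t}$ around the boundary of the wall. If the wall misses $\Sigma$, this angle is $0$. If it contains $m_{e}$, this angle is $\pm2\theta_{e}(t)$, but then the common edge has length $l_{e}(t)$ and $\dot l_{e}=0$. In both cases the wall contributes $0$.

Thus $\sum_{q}\mathcal{Q}(q)=0$, and all the cells move trivially. Applying the angle sum to the wall through $m_{e}$ gives $\dot\theta_{e}=0$. Since $\dot l_{e}=\dot\theta_{e}=0$ for all $e$, the deformation $\dot x$ is trivial. So $d\mathcal{I}$ is injective, and $\dim\mathcal{C}=|E|$.
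\end{proof}

\subsection{Compactness}

For $0<l<\arccosh3$, define $\rho(l)$ and $r(l)$ by
\[
2\rho(l)=\arcsinh\frac{1}{\sinh(l/2)}-\frac l2,\qquad \tanh r(l)=\frac{\tanh\rho(l)}{\cosh(l/2)} .
\]
Both are positive, precisely because $\cosh l<3$, and both tend to infinity as $l\to0$.

\begin{lemma}\label{tube}
Let $M$ be protected. Suppose that $m\in N$ has exactly two spokes, which are opposite and form a segment $\sigma$ of length $l<\arccosh3$. Let $\Theta$ be the total angle around $\sigma$. Then the $r(l)$-neighborhood of $\sigma$ is a standard embedded tube which meets no edge other than possibly $\sigma$, and
\begin{equation}\label{angle}
\Theta\,(\cosh r(l)-1)\leq2\pi|E| .
\end{equation}
If $m=m_{e}$ and $w\notin e$, then moreover
\begin{equation}\label{margin}
\cosh d(m_{e},F_{w})\geq\cosh(l_{e}/2)\cosh r(l_{e}).
\end{equation}
\end{lemma}

\begin{proof}
Follow a geodesic from $m$ in the wall through $m$. Suppose that a third spoke, with vector $x^{3}$, first appears at distance $\rho$. Develop along this geodesic. We have $x^{1}+x^{2}=2\sinh(l/2)\,m$, so Lemma \ref{disjoint} gives $-\ip{m}{x^{3}}>1/\sinh(l/2)$. On the other hand, the distance from $m$ to the third plane is at most $\rho+(\rho+l/2)$. Hence $\rho>\rho(l)$.

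These geodesics are gradient lines of $\delta$ in the wall, so they meet neither each other nor another midpoint. Thus the wall contains an embedded disk of radius $\rho(l)$ around $m$. Spokes from distinct points of the cut locus are disjoint. So the spokes from this disk fill an embedded region $\Omega$, isometric to the corresponding region of the model. The feet of these spokes form two disks of radius $r(l)$ in $\partial N$, by the trigonometry of a quadrilateral with three right angles. In particular $\Omega$ contains the tube. Comparing the area of the two disks with \eqref{area} gives \eqref{angle}.

A path from $m_{e}$ to $F_{w}$ leaves $\Omega$ at a point $y$ of a spoke whose foot $f$ is at distance $r(l_{e})$ from $e$. After $y$ it has length at least $\delta(y)$, which is the distance from $y$ to $f$. Its total length is therefore at least the distance from $m_{e}$ to $f$ in the model. This is \eqref{margin}.
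\end{proof}

\begin{proposition}\label{compact}
Let $M_{n}$ be protected immersed polyhedra whose inversive distance vectors converge in $(1,3)^{E}$. Along a subsequence, their vertices converge in $\mathcal{C}$ to the vertices of a protected immersed polyhedron.
\end{proposition}

\begin{proof}
All constants below are independent of $n$. Lemma \ref{tube} bounds the angles $\theta_{e}$ from above, and gives tubes of definite radius around the edges.

Consider a point where $\delta$ is minimal on the cut locus. It has exactly two opposite spokes, since otherwise we could decrease $\delta$ as in the proof of Lemma \ref{disjoint}. Either it is some $m_{e}$, or $\Theta=2\pi$ there. In the second case \eqref{angle} bounds $\delta$ from below, since $r(l)\to\infty$ as $l\to0$. So there is $\eta>0$ with the following two properties in $M_{n}$. The $4\eta$-neighborhoods of the edges are disjoint standard tubes, and those of the $F_{v}$ are disjoint product collars. The tube of $e$ meets only the hexagons at $e$, and the collar of $F_{v}$ only those at $v$.

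We claim that a point of a hexagon, at distance at least $\eta$ from the edges, is at a definite distance from the other hexagons. Suppose instead that $q_{n}\in H_{n}$ are such points and that $d(q_{n},H'_{n})\to0$, where $H_{n}$ and $H'_{n}$ correspond to two fixed distinct faces of $T$.

Double $M_{n}$ along the $F_{v}$. In this double, the ball of radius $\eta/2$ around $q_{n}$ misses the edges, so its boundary faces are totally geodesic and disjoint. It is therefore isometric to a convex part of a hyperbolic ball, bounded by disjoint plane sections of that ball. One of these sections passes through $q_{n}$, and the one given by $H'_{n}$ passes at distance $o(1)$. Being disjoint, they have the same limit. Hence $d(q,H'_{n})\to0$ uniformly for $q\in H_{n}$ within $\eta/4$ of $q_{n}$.

The points of $H_{n}$ at distance at least $\eta$ from the edges form a connected set of bounded size. Repeating the argument a bounded number of times, we see that $H'_{n}$ enters the tubes of all three edges of $H_{n}$. So it contains these three edges, which is absurd. This proves the claim.

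The claim bounds the $\theta_{e}$ from below. It also shows that, away from the edges, a ball of definite radius meets at most one hexagon and at most one $F_{v}$. Thus there is $\eta'>0$ such that every $\eta'$-ball of $M_{n}$ is isometric, with its faces, to a ball in some $W_{\theta}$, where $\theta$ stays in a compact subset of $(0,\infty)$. Disjoint faces stay a definite distance apart, and the diameters are bounded.

So a subsequence of the $M_{n}$ converges in the Gromov--Hausdorff sense. By the Arzel\`a--Ascoli theorem we may assume that the charts, the faces and the normalized developing maps converge too. The limit is an immersed polyhedron whose vertices are the limits of the vertices. It is protected by \eqref{margin}.
\end{proof}

\subsection{Existence and uniqueness}

\begin{theorem}\label{exist}
For every triangulation $T$ there is a real-analytic map
\[
\mathbf{x}:(1,3)^{E}\to\mathcal{C},\qquad \mathcal{I}(\mathbf{x}(I))=I,
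\]
with the following property. Every packing, and every hyperideal polyhedron, with inversive distance vector $I\in(1,3)^{E}$ has configuration $\mathbf{x}(I)$. Moreover, $\mathbf{x}(I)$ is the configuration of vertices of an immersed polyhedron.

For every $\varepsilon>0$, some $I\in(1,3+\varepsilon)^{E}$ on the tetrahedron is not realized by any configuration of disks.
\end{theorem}

\begin{proof}
Let $X\subset\mathcal{C}$ be the set of configurations of vertices of protected immersed polyhedra with $I\in(1,3)^{E}$. It is open by Lemma \ref{open}. The map $\mathcal{I}:X\to(1,3)^{E}$ is a local diffeomorphism by Proposition \ref{inf}, and it is proper by Proposition \ref{compact}. So it is a finite covering.

By Lemmas \ref{trunc} and \ref{embedded}, $X$ contains all packings and all hyperideal polyhedra with $I\in(1,3)^{E}$. It is not empty. Indeed, by Koebe's theorem, in the form of \cite[Theorem 4.13]{zi}, $T$ is the boundary of a convex polytope which contains the origin and has all edges tangent to $\mathbb{S}^{2}$. Its vertices give a packing with $I=1$, and we decrease the radii slightly.

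It remains to find a fiber with at most one point. If all the $l_{e}$ are small enough, \eqref{angle} gives $\theta_{e}<\pi$ for all $e$. Then $M$ is locally convex, so its shortest paths are straight, and $\dev$ is an isometry onto a convex polyhedron. Take two such polyhedra with the same edge lengths. Their hexagons are congruent, so their polygons $F_{v}$ are convex hyperbolic polygons with the same side lengths. By Cauchy's arm lemma, the differences of the dihedral angles around $v$ either all vanish or change sign at least four times. By Cauchy's combinatorial lemma they vanish everywhere, and the polyhedra are congruent; see also \cite{bbp}. So the covering has one sheet, and we let $\mathbf{x}$ be its inverse.

For the last assertion, put $I=d$ on two opposite edges of the tetrahedron and $I=a>1$ on the other four. The Gram matrix has $1-2a-d$ and $1+2a-d$ among its eigenvalues. If $d>1+2a$, both are negative, which is impossible in a space of signature $(3,1)$.
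\end{proof}

\begin{theorem}\label{main}
Two packings of $\mathbb{S}^{2}$ with the same triangulation and the same inversive distance vector $I\in[1,3)^{E}$ are M\"obius equivalent. This is false if $3$ is replaced by any larger number.
\end{theorem}

\begin{proof}
If $I\in(1,3)^{E}$, the first assertion follows from Theorem \ref{exist}. We treat tangencies by a limit, as in \cite{bbl}. The approximation comes from deforming the two packings together, in the spirit of the Pogorelov map used in \cite{ms}.

Write their vectors as $x_{v}=(t_{v},y_{v})$ and $x'_{v}=(t'_{v},y'_{v})$ in $\R\times\R^{3}$, and put
\[
X_{v}(s)=(t_{v}\cosh s+t'_{v}\sinh s,\ y_{v}),\qquad X'_{v}(s)=(t_{v}\sinh s+t'_{v}\cosh s,\ y'_{v}).
\]
The difference $\ip{X_{u}}{X_{v}}-\ip{X'_{u}}{X'_{v}}$ does not depend on $s$. It therefore vanishes if $u=v$ or $uv\in E$. For small $s$, normalizing these vectors gives two packings with the original centers and with a common inversive distance vector $I_{s}$. On an edge $uv$ with $I(uv)=1$,
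\[
\frac{d}{ds}\Big|_{s=0}I_{s}(uv)=(t_{u}+t_{v})(t'_{u}+t'_{v})>0,
\]
because $t_{u}+t_{v}=\cot r_{u}+\cot r_{v}>0$, and likewise for $t'$. So $I_{s}\in(1,3)^{E}$ for small $s>0$, and the two deformed packings are related by an isometry $g_{s}$ of $\HH$. The three vectors of a face span a hyperplane of signature $(2,1)$, including at $s=0$, and they determine $g_{s}$ up to two choices. Hence $g_{s}$ converges along a sequence $s\to0$. The limit relates the original packings.

For the second assertion we use twisted octahedra, as in \cite{ms,bb}. Write $\R^{3}=\mathbb{C}\times\R$ and $\omega=e^{2\pi i/3}$. Given $\rho,h>0$ with $t^{2}=\rho^{2}+h^{2}-1>0$, $t>0$, and given $|\varphi|<2\pi/3$, put
\[
a_{j}=(t,\ \rho\,\omega^{j},\ h),\qquad b_{j}=(t,\ \rho\,\omega^{j}e^{i(\pi/3+\varphi)},\ -h),\qquad j\in\mathbb{Z}/3 .
\]
The edges are $a_{j}a_{j+1}$, $b_{j}b_{j+1}$, $a_{j}b_{j}$ and $a_{j+1}b_{j}$. For $\varphi=0$ the centers give the radial projection of a convex antiprism. The spatial parts of the vertices of a lateral face have determinant $\pm\frac{\sqrt3}{2}h\rho^{2}(1+2\cos\varphi)\neq0$. So no triangle degenerates, and we have a packing for all $|\varphi|<2\pi/3$.

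The inversive distances are $\frac32\rho^{2}-1$ on the first two kinds of edges, and
\[
\rho^{2}-1+2h^{2}-\rho^{2}\cos(\pi/3\pm\varphi)
\]
on the last two. They do not change under the substitution
\[
(\varphi,\ 2h^{2})\longmapsto(\pi-\varphi,\ 2h^{2}-\rho^{2}\cos\varphi).
\]
At $(\rho^{2},h,\varphi)=(4/3,1,\pi/3)$ their values are $1$, $3$ and $1$. Increase all three parameters slightly. Then both sets of parameters give packings, with the same $I\in(1,3+\varepsilon)^{E}$. The non-adjacent disks $a_{2}$ and $b_{0}$ have inversive distance close to $3$ in the first packing and close to $1$ in the second. So the two packings are not M\"obius equivalent.
\end{proof}

\begin{corollary}\label{cauchy}
A triangulated hyperideal polyhedron, convex or not, whose edges are all shorter than $\arccosh3$ is infinitesimally rigid. It is congruent to every hyperideal polyhedron with the same triangulation and the same edge lengths. Uniqueness fails for any larger bound.
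\end{corollary}

\begin{proof}
Infinitesimal rigidity follows from Lemma \ref{embedded} and Proposition \ref{inf}. A hyperideal polyhedron is determined by its vertices and its triangulation, so uniqueness follows from Theorem \ref{exist}. The octahedra above and Lemma \ref{trunc}(1) give the last assertion.
\end{proof}

\begin{remark}
We do not claim that $\mathbf{x}(I)$ is always a packing. By Theorem \ref{exist}, a packing with data $I\in(1,3)^{E}$ exists exactly when some M\"obius image of this one configuration is a packing. We have not treated non-zero discrete curvature, nor vectors $I$ with some entries below $1$ and others above $1$.
\end{remark}

\end{document}
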